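\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\def\enu#1{\newline\makebox[8mm][l]{\rm(#1)}}
\def\bp{\noindent{\it Proof.}\ }
\def\bpp#1{\noindent{\it Proof of #1.}\ }
\def\ep{\nopagebreak\mbox{\ }\hfill\rule{2mm}{2mm}\medskip}

\def\Tr{{\rm Tr}}
\def\dist{{\rm dist}}
\renewcommand{\Re}{{\rm Re}\,}
\def\7#1{{\mathbb #1}}
\def\A{{\cal A}}
\def\E{{\cal E}}
\def\K{{\cal K}}
\def\PP{{\cal P}}
\def\D{{\Delta}}
\def\sa{{\sf a}}
\def\sbb{{\sf b}}
\def\scc{{\sf c}}
\def\sd{{\sf d}}
\def\sq{{\sf q}}

\begin{document}

\title{\bf The Martin Boundary of a Non-Tracial Random Walk\\ on the Dual of Quantum SU(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
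We compute the Martin boundary of the dual of $SU_q(2)$ for every
transient generating positive functional $\phi$ of finite support. No
invariance is required of $\phi$, and the spectral radius is included.
The Green function is then a sequence of matrices of growing size. We
prove a renewal theorem for it: after an explicit diagonal rescaling
these matrices are uniformly equivalent, and away from the corners
asymptotic, to the Toeplitz matrices of one measure on the circle. It
follows that the Martin boundary is always the C$^*$-algebra of the
standard Podle\'s sphere, and that positive harmonic elements are in
bijection with positive functionals on it. We also prove a local limit
theorem with exponent $3/2$. For $q$-deformations of any rank we find
the asymptotics of the Green function on highest weight vectors in
regular directions.
\end{abstract}

\section*{Introduction}

Neshveyev and Tuset \cite{NT} attached a C$^*$-algebra, the Martin
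boundary, to a random walk on a discrete quantum group. For the dual of
$SU_q(2)$ they found the Podle\'s sphere. This linked Biane's
Ney--Spitzer theorem for the dual of $SU(2)$ \cite{B2} with Izumi's
computation of a non-commutative Poisson boundary \cite{I}. Martin
boundaries were later determined for free orthogonal quantum groups
\cite{VVe,VV} and free unitary quantum groups \cite{MN}, and were
transported along monoidal equivalences \cite{DV}. Collins \cite{C}
treated certain walks related to $SU(n)$ and $SU_q(n)$, and Jordans
\cite{J} studied convergence to the boundary.

These computations concern $q$-tracial states, that is, states invariant
under the adjoint action. This is a strong restriction: it allows one
parameter for each matrix block, and it is the analogue of considering
only radial walks on a tree or a symmetric space. It makes the Markov
operator preserve the center. The Green function is then scalar on each
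block, and its asymptotics are those of a classical Markov chain.

Classical theory suggests that much more should be true. The dual of
$SU_q(2)$ is a quantization of the group of maps $z\mapsto az+b$, $a>0$,
$b\in\7C$. On groups of this kind the potential theory of general walks
was developed by \'Elie \cite{E}, with the delicate centered case studied
further in \cite{BBE}, and local limit theorems were proved by Bougerol
\cite{Bo}. For duals of compact groups there is Biane's Choquet--Deny
theorem \cite{B1}. To our knowledge, no Martin boundary has been computed
for a general non-tracial walk on a discrete quantum group that is
neither commutative nor cocommutative.

We do this for the dual of $SU_q(2)$. Let $\phi$ be a generating positive
functional of finite support. Its restriction to the functions of the
weight is a measure $\mu$ on $\7Z$. The walk is transient exactly when
the equation $\sum_k\mu(k)t^k=1$ has positive roots $t_-\le t_+$. In that
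case the Martin boundary is the unitization of the compact operators,
which is the C$^*$-algebra of the standard Podle\'s sphere, and every
positive harmonic element comes from a unique positive functional on it.
The character corresponds to the exponential with parameter $t_-$. The
other extremal harmonic elements are written in terms of a bounded
representation of the polynomial algebra of $SU_q(2)$ that does not
preserve the involution. The centered case $t_-=t_+$ is included.

The idea of the proof is to use the Green function as an inner product on
the quantum plane. By the Harnack inequality the creation and
annihilation operators are bounded for this inner product, and bounded
operators satisfying $q$-commutation relations are very constrained. This
replaces the reduction to a classical chain. It gives estimates of the
Green matrices relative to themselves, which is the precision that the
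Martin kernel requires.

\smallskip

Section \ref{s1} defines the Martin kernel without invariance and proves
the representation theorem for it. In Section \ref{s2} we describe the
dual of $SU_q(2)$ and state the main results. Section \ref{s3} proves the
renewal theorem, Section \ref{s4} identifies the boundary, and Section
\ref{s5} proves the local limit theorem. Section \ref{s6} concerns higher
rank.

There are two limitations. We assume finite support, whereas for
$q$-tracial states \cite{NT} needs only a first moment. In higher rank we
obtain the asymptotics only along highest weight vectors, and we do not
determine the whole boundary.

\bigskip

\section{Random Walks without Invariance}\label{s1}

\subsection{Markov Operators and Potentials}

Our notation follows \cite{NT}. Let $(A,\D)$ be a compact quantum group
with Haar state $\varphi$, and let $\A$ be its Hopf $*$-algebra of matrix
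coefficients, with counit $\varepsilon$. The dual $\A'=\prod_sB(H_s)$ has
comultiplication $\hat\D$. It contains the algebraic direct sum
$\hat\A$, the $c_0$-sum $\hat A$ and the $l^\infty$-sum $M(\hat A)$. The
functional $\varphi\in\A'$ is the unit $I_0$ of the trivial block.

We write $h(f)$ for the pairing of $h\in\A'$ and $f\in\A$. Thus $\A$ is
the space of finitely supported functionals on $\A'$. For vectors
$\xi,\eta$ in a finite dimensional unitary $\A'$-module, define
$\omega_{\xi,\eta}\in\A$ by $h(\omega_{\xi,\eta})=(h\xi,\eta)$, and put
$\omega_\xi=\omega_{\xi,\xi}$. Products of such elements correspond to
tensor products of vectors. The elements $\omega_\xi$ form the cone
$\A_+$ of positive functionals.

We use two facts from \cite[(F5) and Lemma 1.1]{NT}. With $\rho\in\A'$
the Woronowicz character $f_1$, we have
\begin{equation}\label{eKMS}
\varphi(\omega_\xi k)=\varphi(k\,\omega_{\rho\xi})\qquad(k\in\A).
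\end{equation}
Moreover, the Fourier transform $k\mapsto\varphi(\cdot\,k)$ maps $\A_+$
bijectively onto $\hat\A_+$. By (\ref{eKMS}), so does
$k\mapsto\varphi(k\,\cdot)$.

For $f\in\A$ let $P_f=(f\otimes\iota)\hat\D$, so that $P_f(h)(k)=h(fk)$.
We call $\phi\in\A_+$ {\it generating} if each $f\in\A_+$ is majorized by
a multiple of $\phi+\dots+\phi^N$ for some $N$. For $q$-tracial $\phi$
this is the usual notion. We do not require $\phi$ to be a state.

Fix a generating $\phi$. An element $h\in\A'$ is harmonic if
$P_\phi(h)=h$, and superharmonic if $h\ge0$ and $P_\phi(h)\le h$. In the
latter case we have the Harnack inequality
\begin{equation}\label{eHar}
P_f(h)\le C_fh\qquad(f\in\A_+).
\end{equation}
We call $\phi$ {\it transient} if $\sum_n\varphi(\phi^n)<\infty$. Then
the Green function
$$
g=\sum_{n\ge0}P_\phi^n(I_0),\qquad g(f)=\sum_{n\ge0}\varphi(\phi^nf),
$$
is a well-defined superharmonic element. It is invertible in $\A'$.
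Indeed, for $\xi\ne0$ the element $\varphi(\cdot\,\omega_\xi)$ is
positive and non-zero, so it does not vanish on all the $\phi^n$. The
potential $\sum_nP^n_\phi(y)$ of $y=\varphi(\cdot\,k)$ is $g(\cdot\,k)$.

The next lemma is the balayage theorem \cite[Theorem 2.11]{NT}. We
include a proof to show that invariance plays no role.

\begin{lem}\label{bal}
Let $\phi$ be transient, $h$ superharmonic and $Y$ a finite set of
blocks. There is $y\in\hat\A_+$, supported on $Y$, whose potential is at
most $h$ and equals $h$ on $Y$. In particular, if $\|\phi\|\le1$, then
$g$ is bounded, with norm $g(1)$.
\end{lem}

\bp
Let $F_Y$ be the restriction to $Y$, and put
$h_Y=\sum_n((\iota-F_Y)P_\phi)^nF_Y(h)$. By induction, the partial sums
lie below every superharmonic element that majorizes $h$ on $Y$. Hence
$h_Y\le h$ and $h_Y\le Cg$. From $h_Y=F_Y(h)+(\iota-F_Y)P_\phi(h_Y)$ we get
$$
y:=h_Y-P_\phi(h_Y)=F_Y(h-P_\phi(h_Y))\ge0.
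$$
Since $P^n_\phi(g)\to0$, the potential of $y$ is $h_Y$. For the last
statement take $h$ to be the unit and $Y$ the trivial block.
\ep

\subsection{The Martin Kernel}

\begin{defin}
For a transient generating $\phi$, the Martin kernel is the map
$$
K\colon\A\to M(\hat A),\qquad K(f)=g^{-1/2}P_f(g)g^{-1/2}.
$$
The Martin compactification is $\tilde A_\phi=C^*(K(\A),\hat A)$, and the
Martin boundary is $A_\phi=\tilde A_\phi/\hat A$.
\end{defin}

The elements $K(f)$ are bounded by (\ref{eHar}). If $\phi$ is
$q$-tracial, then (\ref{eKMS}) gives
$\hat RK(f)=K_{\check\phi}({\cal F}(Rf))$ in the notation of \cite{NT},
where $R$ and $\hat R$ are the unitary antipodes. So in that case our
compactification is the image of theirs under $\hat R$.

\begin{prop}\label{rep}
The positive harmonic elements are exactly the functionals $\omega K$,
where $\omega$ is a positive functional on $A_\phi$.
\end{prop}

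\bp
Let $h\ge0$ be harmonic. If $K(f)\ge0$, then $g(fk)\ge0$ for all
$k\in\A_+$, and so $h(f)\ge0$ by Lemma \ref{bal}. Thus $K(f)\mapsto h(f)$
is a well-defined positive functional on the operator system $K(\A)$.
Extend it to a positive functional $\omega$ on $\tilde A_\phi$. The
elements
$$
K(f)-K(\phi f)=g^{-1/2}\varphi(f\,\cdot)g^{-1/2}
$$
run through $\hat\A$. Hence $\omega K$ is harmonic if and only if
$\omega$ vanishes on $\hat A$. This proves both inclusions.
\ep

\bigskip

\section{The Dual of Quantum SU(2)}\label{s2}

In Sections \ref{s2}--\ref{s5} the quantum group is $SU_q(2)$, $0<q<1$.
The algebra $\A$ is generated by $\alpha,\gamma,\alpha^*,\gamma^*$,
subject to the relations
$$
\alpha^*\alpha+\gamma^*\gamma=\alpha\alpha^*+q^2\gamma^*\gamma=1,\quad
\gamma^*\gamma=\gamma\gamma^*,\quad\alpha\gamma=q\gamma\alpha,\quad
\alpha\gamma^*=q\gamma^*\alpha
$$
and their adjoints. The fundamental module $V$ has an orthonormal basis
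$x,y$ with
$$
\omega_{x,x}=\alpha^*,\quad\omega_{x,y}=-q\gamma^*,\quad
\omega_{y,x}=\gamma,\quad\omega_{y,y}=\alpha.
$$
The vector $y\otimes x-q\,x\otimes y$ is invariant. Let $H\in\A'$ be the
weight operator, determined by $Hx=x$, $Hy=-y$ and
$\hat\D(H)=H\otimes1+1\otimes H$. Then $\rho=q^H$. We write
$(q^2;q^2)_n=\prod_{k=1}^n(1-q^{2k})$.

\subsection{The Quantum Plane}

Let $\PP=\bigoplus_{n\ge0}V_n$ be the quotient of the tensor algebra of
$V$ by the relation $yx=qxy$. Its homogeneous part $V_n$ is the
irreducible module of dimension $n+1$. Denote the quotient Hilbert norm
by $|\cdot|$. The monomials $e_{ij}=x^iy^j$ are orthogonal, and
$$
|e_{ij}|^2=\frac{(q^2;q^2)_i(q^2;q^2)_j}{(q^2;q^2)_{i+j}}.
$$
Define operators on $\PP$ by
\begin{equation}\label{eops}
\begin{aligned}
\sa e_{ij}&=e_{i+1,j},&\qquad \sbb e_{ij}&=-q^{i+1}(1-q^{2j})e_{i,j-1},\\
\scc e_{ij}&=q^ie_{i,j+1},&\sd e_{ij}&=(1-q^{2i})e_{i-1,j},
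\end{aligned}
\end{equation}
and $\sq e_{ij}=q^{2i}e_{ij}$. They satisfy
\begin{equation}\label{erel}
\sbb\sa=q\sa\sbb,\quad\scc\sa=q\sa\scc,\quad\sq\sa=q^2\sa\sq,\quad
\sa\sd=1-\sq,\quad\sd\sa=1-q^2\sq,
\end{equation}
and $\scc\sbb=-q(\sq-q^{2n})$ on $V_n$.

The operators $\sa$ and $\scc$ are the left multiplications by $x$ and
$y$. If $\dagger$ denotes the adjoint for $|\cdot|$, then on $V_n$,
$n\ge1$,
\begin{equation}\label{eadj}
\sd=(1-q^{2n})\sa^\dagger,\qquad\sbb=-q(1-q^{2n})\scc^\dagger,\qquad
\sa\sa^\dagger+\scc\scc^\dagger=1.
\end{equation}

Let $\kappa$ act on $V_n$ by $((1-q^{2n})(1-q^{2n+2}))^{-1/2}$ for
$n\ge1$, and by $1$ on $V_0$. Define operators $L(v,w)$, linear in
$v\in V$ and antilinear in $w\in V$, by
$$
L(x,x)=\sa,\quad L(y,x)=\scc,\quad L(x,y)=\sbb\kappa,\quad L(y,y)=\sd\kappa.
$$
The map $v\otimes\xi\mapsto L(v,x)\xi\oplus L(v,y)\xi$ is a unitary
intertwiner $V\otimes V_n\to V_{n+1}\oplus V_{n-1}$. Its first component
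is the product in $\PP$. Its second component is the contraction with the
invariant vector, normalized by means of the identity
$\sa^\dagger\sa+q^2\scc^\dagger\scc=(1-q^{2n+2})/(1-q^{2n})$ on $V_{n-1}$.
Extend $L$ multiplicatively to pairs of vectors in $V^{\otimes m}$.

Any $f\in\A_+$ is a finite sum of elements $\omega_\eta$, with each
$\eta$ in some tensor power of $V$. Let $r=(\eta,w)$ run through the
pairs formed by one of these vectors and a basis tensor $w$ in $x,y$ of
the same length. Put
$$
f_r=\omega_{\eta,w},\qquad c_r=\varepsilon(f_r)=(\eta,w),\qquad L_r=L(\eta,w).
$$
The operator $L_r$ is homogeneous, and its degree $k_r$ is the weight of
$w$. We have $f=\sum_r\bar c_rf_r$. Iterating the intertwiner above gives
\begin{equation}\label{eKraus}
f\,\omega_{\xi,\xi'}=\sum_r\omega_{L_r\xi,L_r\xi'}\qquad(\xi,\xi'\in V_n).
\end{equation}
Unless another $f$ is named, the symbols $f_r,c_r,L_r,k_r$ refer to
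$f=\phi$, and $l$ is the greatest length of a tensor that occurs.

\begin{lem}\label{gen}
The elements $f_r$ generate $\A$ as an algebra.
\end{lem}

\bp
Let $h\in\A'$ annihilate the algebra they generate. Then
$h(\eta_1\otimes\dots\otimes\eta_n)=0$ for all choices of the vectors
$\eta_i$. So $h^*h$ vanishes on $\phi^n$ for every $n\ge1$, and $h=0$.
\ep

\subsection{Weights and Symmetries}

Let $\mu(k)=\sum_{k_r=k}|c_r|^2$ be the mass that $\phi$ gives to the
weight $k$, and let
$$
\hat\mu(t)=t^H(\phi)=\sum_k\mu(k)t^k,\qquad\varrho=\min_{t>0}\hat\mu(t).
$$
The support of $\mu$ generates $\7Z$ as a semigroup. So $\hat\mu$ is a
strictly convex function of $\log t$ that tends to infinity at both ends.
If $\varrho\le1$, we denote the positive roots of $\hat\mu(t)=1$ by
$t_-\le t_+$ and put
$$
\tau=q^2/t_+.
$$

We use two symmetries. For $t>0$ the formula
$\theta_t(\omega_\xi)=\omega_{t^{H/2}\xi}$ defines an automorphism of the
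algebra $\A$ that preserves $\A_+$ and $\varphi$. Replacing $\phi$ by
$\theta_t(\phi)$ replaces $\hat\mu$ by $\hat\mu(t\,\cdot)$ and $g$ by
$g\theta_t^{-1}$. We call this {\it tilting}.

Next, let $J$ be the unitary on $V^{\otimes n}$ that reverses the order
of the factors and exchanges $x$ with $y$. It descends to $\PP$, where
$Je_{ij}=e_{ji}$. The relations of $\A$ show that the exchanges
$\alpha\leftrightarrow\alpha^*$, $\gamma\leftrightarrow-q\gamma^*$ define
a linear antiautomorphism $f\mapsto\tilde f$. It sends $\omega_\xi$ to
$\omega_{J\xi}$ and preserves $\varphi$. By (\ref{eKMS}),
$$
g(\tilde f)=\sum_n\varphi(f\tilde\phi^n)=\sum_n\varphi((\phi^\sharp)^nf),
\qquad\hbox{where}\quad\phi^\sharp=\theta_{q^{-2}}(\tilde\phi).
$$
Thus $JgJ$ is the Green function of the generating functional
$\phi^\sharp$. For $\phi^\sharp$ the function $\hat\mu(t)$ becomes
$\hat\mu(q^2/t)$, so the smaller root is $\tau$.

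\begin{lem}
If $\varrho\le1$, then $\phi$ is transient.
\end{lem}

\bp
After tilting we may assume $\|\phi\|=\hat\mu(1)=\varrho$. The case
$\varrho<1$ is clear, so let $\varrho=1$. For $\lambda<1$ let $g_\lambda$
be the Green function of $\lambda\phi$, and suppose that
$g_\lambda(1)\to\infty$ as $\lambda\to1$.

By Lemma \ref{bal}, a limit point $h$ of $g_\lambda/g_\lambda(1)$ is
harmonic, lies below the unit $\varepsilon$ of $\A'$, and has $h(1)=1$.
Applying (\ref{eHar}) to $\varepsilon-h$ gives $h=\varepsilon$. On the
other hand, (\ref{eKMS}) gives
$\lambda g_\lambda(\theta_{q^2}(\phi))=g_\lambda(1)-1$. Hence
$\hat\mu(q^2)=h(\theta_{q^2}(\phi))=1$. This is impossible, because
$\hat\mu$ attains its minimum only at $1$.
\ep

\subsection{Main Results}

Assume $\varrho\le1$. We equip $\PP$ with the {\it Green inner product}
$\langle\xi,\xi'\rangle=(g\xi,\xi')$ and denote its norm by $\|\cdot\|$.
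Identify the polynomials in $z$ of degree at most $n$ with $V_n$ by
$$
j_n(z^i)=t_-^{-i/2}\tau^{-(n-i)/2}e_{i,n-i}.
$$

\begin{thm}\label{green}
Let $\phi\in\A_+$ be generating with $\varrho\le1$. There are a finite
measure $\sigma$ on $\7T$ and constants $C$ and $\vartheta<1$ such that
$$
C^{-1}\int|p|^2d\sigma\le\|j_n(p)\|^2\le C\int|p|^2d\sigma
$$
for all $n$ and all $p$ of degree at most $n$. If $p\ne0$ involves only
monomials $z^i$ with $m\le i\le n-m$, then the ratio of $\|j_n(p)\|^2$ to
$\int|p|^2d\sigma$ differs from $1$ by at most $C\vartheta^m$. For fixed
$p$ the limit $\|p\|_\K=\lim_n\|j_n(p)\|$ exists.
\end{thm}

In particular $(ge_{ij},e_{ij})\asymp t_-^i\tau^j$ for all $i,j$, and the
ratio converges as $i,j\to\infty$.

Let $\K$ be the completion of $\7C[z]$ in the Hilbert norm
$\|\cdot\|_\K$. The formulas
\begin{equation}\label{epi}
\begin{aligned}
\pi(\alpha^*)z^i&=t_-^{1/2}z^{i+1},&\qquad
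\pi(\alpha)z^i&=t_-^{-1/2}(1-q^{2i})z^{i-1},\\
\pi(\gamma)z^i&=\tau^{1/2}q^iz^i,&\pi(\gamma^*)z^i&=\tau^{-1/2}q^iz^i
\end{aligned}
\end{equation}
define a representation of the algebra $\A$ on $\7C[z]$. It is the usual
infinite dimensional representation with rescaled generators.

\begin{thm}\label{main}
Let $\phi\in\A_+$ be generating with $\varrho\le1$. Then $\pi$ extends to
a representation by bounded operators on $\K$, and the following hold.
\enu{i} There is an isomorphism $A_\phi\cong B_0(\K)+\7C1$ that sends
$K(f)$ to $K_\infty(f)$, where
$$
K_\infty(\omega_\eta)=\sum_w\pi(\omega_{\eta,w})^*\pi(\omega_{\eta,w})
$$
and $w$ runs through an orthonormal basis of the module containing
$\eta$. The scalar part of $K_\infty(f)$ is $t_-^H(f)$.
\enu{ii} The space $K_\infty(\A)$ is dense in $B_0(\K)+\7C1$.
\enu{iii} Up to conjugation by a unitary in $M(\hat A)$, the algebra
$\tilde A_\phi$ does not depend on $\phi$.
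\end{thm}

Here $B_0(\K)$ denotes the compact operators, so $B_0(\K)+\7C1$ is the
C$^*$-algebra of the standard Podle\'s sphere \cite{P}. Together with
Proposition \ref{rep}, parts (i) and (ii) classify the positive harmonic
elements.

\begin{cor}
Every positive harmonic element has the form
$$
h(f)=\Tr(TK_\infty(f))+c\,t_-^H(f)
$$
for a unique positive trace class operator $T$ on $\K$ and a unique
$c\ge0$, and all pairs $(T,c)$ occur. The extremal rays are spanned by
$t_-^H$ and by the elements
$\omega_\eta\mapsto\sum_w\|\pi(\omega_{\eta,w})p\|_\K^2$, one for each
line $\7Cp\subset\K$.
\end{cor}

Call $\mu$ {\it aperiodic} if the differences of the points in its
support generate $\7Z$.

\begin{thm}\label{llt}
Let $\phi\in\A_+$ be generating with $\mu$ aperiodic. There is a positive
$h\in\A'$, with $P_\phi(h)=\varrho h$ and $h(1)>0$, such that for every
$f\in\A$
$$
\varphi(\phi^nf)=\varrho^nn^{-3/2}\bigl(h(f)+O(n^{-1})\bigr).
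$$
\end{thm}

The functional $(1+\phi)/2$ has aperiodic weights, and its Green series
is twice that of $\phi$. Applying Theorem \ref{llt} to it, we see that
$\varrho\le1$ is also necessary for transience. So Theorems \ref{green}
and \ref{main} cover every transient generating $\phi\in\A_+$.

\bigskip

\section{A Renewal Theorem}\label{s3}

The map $t^{H/2}$ is unitary from the Green inner product of $\phi$ to
that of $\theta_t(\phi)$, and it matches the two families of maps $j_n$.
We may therefore tilt by $t_-$. {\it In Sections \ref{s3} and \ref{s4} we
assume $t_-=1$.} This means that $\phi$ is a state and
$\sum_kk\mu(k)\le0$. Operator norms and adjoints now refer to the Green
inner product.

\subsection{Creation Operators}

By (\ref{eKraus}) and (\ref{eHar}) the operators $L(v,w)$ are bounded.
Hence so are $\sa,\sbb,\scc,\sd$ and $\sq=1-\sa\sd$, and we extend them
to the completion $\bar\PP$. Since $g-P_\phi(g)=I_0$, we have
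\begin{equation}\label{enorm}
\sum_rL_r^*L_r=1\qquad\hbox{on }V_n,\ n\ge1.
\end{equation}

\begin{lem}\label{riesz}
The spectrum of $\sq$ is $\{0\}\cup\{q^{2i}\mid i\ge0\}$. The Riesz
projection $\Pi_i$ at $q^{2i}$ fixes the vectors $e_{ij}$ and annihilates
the vectors $e_{kj}$ with $k\ne i$.
\end{lem}

\bp
The operators $\sa\sd$ and $\sd\sa$ have the same non-zero spectrum. By
(\ref{erel}), if $\lambda\ne1$ lies in the spectrum of $\sq$, then so
does $q^{-2}\lambda$. Since the spectrum is bounded, it is contained in
the stated set. The rest holds because the $e_{ij}$ are eigenvectors.
\ep

We need a stability property of linear recurrences.

\begin{lem}\label{rec}
There are $C$ and $\vartheta<1$, depending only on $\mu$ and $q$, with the
following property. Let $F\colon\7Z_+\to\7C$ be bounded, with
$|F(m)|\le\delta$ for $m<2l$ and
$$
\Bigl|\sum_k\mu(k)F(m+k)-F(m)\Bigr|\le\delta q^m\qquad(m\ge l).
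$$
Then $|F(m)|\le C\delta$ and $|F(m+1)-F(m)|\le C\delta\vartheta^m$ for all
$m$.
\end{lem}

\bp
Put $\hat F(z)=\sum_mF(m)z^m$ and $Q(z)=z^l(\hat\mu(1/z)-1)$. The Taylor
coefficients of $Q\hat F$ are $O(\delta q^m)$. The only zero of the
polynomial $Q$ on the unit circle is $1$. Choose $\vartheta\in(q,1)$ such
that $Q$ has no other zero in $1\le|z|\le\vartheta^{-1}$.

As $F$ is bounded, $\hat F$ is analytic in the open unit disc and has at
most a simple pole at $1$. So $(1-z)\hat F(z)$ is analytic in
$|z|\le\vartheta^{-1}$, and it is $O(\delta)$ on the boundary circle.
Cauchy's estimates give the result.
\ep

\begin{lem}\label{conv}
The operators $(\sa^m)^*\sa^m$ converge in norm, at the rate
$O(\vartheta^m)$.
\end{lem}

\bp
By (\ref{erel}), for $m\ge1$ we have
$$
\scc\sa^m=\sa^mO(q^m),\qquad\sbb\kappa\sa^m=\sa^mO(q^m),\qquad
\sd\kappa\sa^m=\sa^{m-1}(1+O(q^m)),
$$
where each $O(q^m)$ is a homogeneous operator with that bound on its
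norm. Exactly one of the words making up $L_r$ contains neither $\sbb$
nor $\scc$, and its coefficient is $c_r$. Therefore
\begin{equation}\label{eshift}
L_r\sa^m=c_r\sa^{m+k_r}+q^m\sa^{m-l}B_{r,m}\qquad(m\ge l),
\end{equation}
where the $B_{r,m}$ are uniformly bounded and homogeneous of degree at
most $2l$.

Let $M_n$ be the supremum of $\|\sa^m\xi\|^2$ over all $m\ge0$ and all
homogeneous $\xi$ of degree at most $n$ with $\|\xi\|\le1$. We first
bound it crudely. By Lemma \ref{bal},
$$
\|\sa^m\xi\|^2\le g(1)|\sa^m\xi|^2\le g(1)|\xi|^2.
$$
By (\ref{eadj}) we have $|\xi|^2\le C(|\sbb\xi|^2+|\sd\xi|^2)$ in
positive degrees. The operators $\sbb$ and $\sd$ are bounded and lower the
degree. Induction on the degree now gives $M_n\le C_0^{n+1}$ for some
$C_0\ge1$.

For $\xi$ as above put $F(m)=\|\sa^m\xi\|^2$. By (\ref{enorm}) and
(\ref{eshift}),
\begin{equation}\label{eapprox}
\Bigl|\sum_k\mu(k)F(m+k)-F(m)\Bigr|\le Cq^mM_{n+2l}\qquad(m\ge l).
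\end{equation}
Apply Lemma \ref{rec} to $F(m_0+\cdot)$, and bound the values $F(m)$ with
$m<m_0+2l$ by powers of $\|\sa\|$. This gives
$$
M_n\le C(m_0)+C_1q^{m_0}M_{n+2l},
$$
with $C_1$ independent of $m_0$ and $n$. Choose $m_0$ so that
$C_1q^{m_0}C_0^{2l}\le1/2$. Iterating the inequality and using the crude
bound, we obtain $M_n\le2C(m_0)$ for all $n$.

Now (\ref{eapprox}) and Lemma \ref{rec} give
$|F(m+1)-F(m)|\le C\vartheta^m$ uniformly in $\xi$. This suffices, because
$(\sa^m)^*\sa^m$ preserves the degree.
\ep

\subsection{Behavior at Infinite Depth}

We must show that the limit in Lemma \ref{conv} is invertible. Fix a free
ultrafilter on $\7N$, and let $\bar\PP^\infty$ be the corresponding
Hilbert space ultrapower. All our bounded operators act on it. Put
$$
\E=\bigcap_{i\ge0}\ker\Pi_i\subset\bar\PP^\infty.
$$
This closed subspace is invariant under $\sa,\sbb,\scc,\sd$. Its vectors
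have no component of bounded degree. Hence $\kappa=1$ and
$\scc\sbb=-q\sq$ on $\E$, and $\sum_r\|L_r\zeta\|^2=\|\zeta\|^2$ for
$\zeta\in\E$.

\begin{prop}\label{deep}
On $\E$ we have $\sbb=\scc=0$, the operator $\sa$ is unitary, and
$\sd=\sa^{-1}$.
\end{prop}

\bp
By Lemma \ref{riesz}, $\sq$ has spectral radius zero on $\E$. So $\sa$ is
invertible there, by (\ref{erel}). A word $W$ of length $k$ in
$\sbb,\scc$ satisfies $W=q^k\sa W\sa^{-1}$ on $\E$. It therefore vanishes
on $\E$ as soon as $q^k\|\sa\|\|\sa^{-1}\|<1$.

Let $\E_k\subset\E$ be the common kernel of the words of length $k$. Thus
$\E_0=0$, and $\E_k=\E$ for large $k$. These spaces are invariant under
$\sa^{\pm1}$, and $\sbb,\scc,\sq$ map $\E_k$ into $\E_{k-1}$. Since
$\sd=\sa^{-1}(1-\sq)$, the operator $L_r$ acts on $\E_k/\E_{k-1}$ as
$c_r\sa^{k_r}$. For $\zeta\in\E_k$ the function
$$
F(m)=\dist(\sa^m\zeta,\E_{k-1})^2\qquad(m\in\7Z)
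$$
therefore satisfies $\sum_i\mu(i)F(m+i)\le F(m)$, with equality if $k=1$.

The walk with law $\mu$ is irreducible and has bounded steps and
non-positive drift. Starting from $0$, it hits each $m\le0$ with
probability bounded away from zero. So $F$ is bounded on $m\le0$. It is
bounded on $m\ge0$ by Lemma \ref{conv}. If $k=1$, the Choquet--Deny
theorem shows that $F$ is constant. Thus $\sa$ is unitary on $\E_1$.

Now let $k=2$. Then $\scc\zeta\in\E_1$, and $\scc$ vanishes on $\E_1$, so
$$
q^m\|\scc\zeta\|=\|q^m\sa^m\scc\zeta\|=\|\scc\sa^m\zeta\|\le\|\scc\|F(m)^{1/2}.
$$
Letting $m\to-\infty$, we get $\scc\zeta=0$. In the same way
$\sbb\zeta=0$. Hence $\E_2=\E_1$, which forces $\E=\E_1$.
\ep

\bpp{Theorem \ref{green}}
Let $\delta>0$. For large $k$ we have $\|\sa\xi\|^2\ge(1-\delta)\|\xi\|^2$
for all $\xi\in\sa^k\PP$. Otherwise a sequence of unit vectors
$\xi_k\in\sa^k\PP$ would define a vector in $\E$ contradicting
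Proposition \ref{deep}. Also, $\sa$ is bounded below, because $\sd\sa$ is
invertible. Hence
$$
(\sa^m)^*\sa^m\ge c_\delta(1-\delta)^m
$$
for some $c_\delta>0$. The limit in Lemma \ref{conv} is therefore at least
$c_\delta(1-\delta)^m-C\vartheta^m$ for every $m$. Taking
$1-\delta>\vartheta$, we see that it is invertible. Consequently,
uniformly in $k\ge0$,
\begin{equation}\label{eiso}
\|\sa^k\xi\|\asymp\|\xi\|\quad(\xi\in\PP),\qquad
\|\sa^k\xi\|=(1+O(\vartheta^m))\|\xi\|\quad(\xi\in\sa^m\PP).
\end{equation}

Apply this result to the tilt of $\phi^\sharp$ by its smaller root
$\tau$. After increasing $\vartheta$ if necessary, we find that
(\ref{eiso}) also holds for $\sa'=\tau^{-1/2}J\sa J$. This operator is
given by $\sa'e_{ij}=\tau^{-1/2}e_{i,j+1}$. It commutes with $\sa$, and
$$
\sa j_n(p)=j_{n+1}(zp),\qquad\sa'j_n(p)=j_{n+1}(p).
$$
The existence of $\|p\|_\K$ follows. The limit of
$\|\sa^k(\sa')^{k'}j_n(p)\|^2$ as $k,k'\to\infty$ also exists. It is a
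positive quadratic form in $p$, independent of $n$ and invariant under
multiplication by $z$. By Herglotz's theorem it equals $\int|p|^2d\sigma$
for a finite measure $\sigma$. Both estimates of the theorem now follow
from (\ref{eiso}) for $\sa$ and $\sa'$.
\ep

\bigskip

\section{The Martin Boundary}\label{s4}

The unitary $g^{1/2}$ allows us to regard $K(f)$ as an operator on
$\bar\PP$. Then $\langle K(f)\xi,\xi'\rangle=g(f\omega_{\xi,\xi'})$ for
$\xi,\xi'\in V_n$. For $f\in\A_+$, formula (\ref{eKraus}) says that
\begin{equation}\label{eK}
K(f)=\sum_rL_r^*L_r,
\end{equation}
where the $L_r$ are the operators attached to $f$.

\subsection{A Liouville Property}

The vectors $j_n(p)$ lie near one end of $V_n$. The next result says that
they become orthogonal to all vectors far from that end.

\begin{prop}\label{orth}
Let $\zeta\in\E$ be represented by a sequence $\zeta_n\in V_n$. Then
$(j_{n+k}(p))_n$ is orthogonal to $\sa^k\zeta$ for every polynomial $p$
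and every $k\in\7Z$.
\end{prop}

\bp
For $i\ge0$ and $j\in\7Z$ let $\epsilon_{ij}\in\bar\PP^\infty$ be the
class of $(\tau^{-n/2}e_{i,n+j})_n$. By Theorem \ref{green},
$\|\epsilon_{ij}\|\asymp\tau^{j/2}$. On the span $S$ of these vectors our
operators act by (\ref{eops}), with the factor $1-q^{2j}$ omitted and with
$\kappa=1$. So $\omega_{v,w}\mapsto L(v,w)$ defines a representation of
the algebra $\A$ on $S$. For a linear functional $\psi$ on $S$ we write
$\psi_{ij}=\psi(\epsilon_{ij})$.

Define a functional $\beta$ by
$\beta_{ij}=\langle\epsilon_{ij},\sa^{i+j}\zeta\rangle$. We have to show
that $\beta=0$. By Proposition \ref{deep}, $L_r=c_r\sa^{k_r}$ on $\E$.
Together with (\ref{enorm}) this gives
$$
\beta T=\beta,\qquad\hbox{where}\quad T=\sum_r\bar c_rL_r.
$$

\smallskip

{\it An energy identity.} Put $w_{ij}=t_+^{-i}\tau^{-j}/(q^2;q^2)_i$,
$w_{-1,j}=0$, and $(\psi,\psi')_w=\sum w_{ij}\psi_{ij}\overline{\psi'_{ij}}$.
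Using $\tau=q^2/t_+$, one checks that
\begin{gather*}
w_{i-1,j}+q^{2i+2}w_{i,j+1}=t_+w_{ij},\qquad
q^{2i}w_{i,j-1}+(1-q^{2i+2})^2w_{i+1,j}=t_+^{-1}w_{ij},\\
q^2(1-q^{2i+2})w_{i+1,j+1}=w_{ij}.
\end{gather*}
These identities say that, for finitely supported $\psi,\psi'$ and for
$v,v'\in V$,
$$
\sum_{u\in\{x,y\}}(\psi L(v,u),\psi'L(v',u))_w=(t_+^Hv,v')(\psi,\psi')_w.
$$
Iterating, we get
$\sum_r\|\psi L_r\|_w^2=\hat\mu(t_+)\|\psi\|_w^2=\|\psi\|_w^2$. Since
$\sum_r|c_r|^2=1$, it follows that
\begin{equation}\label{eenergy}
\sum_r\|\psi L_r-c_r\psi\|_w^2=2\Re(\psi-\psi T,\psi)_w.
\end{equation}

We also note that a functional $\psi$ on $S$ with $\psi L_r=c_r\psi$ for
all $r$ must vanish. Indeed, by Lemma \ref{gen} all of $\A$ then acts on
$\psi$ through the counit. So $\psi\scc=0$, while $\scc$ maps $S$ onto
itself.

\smallskip

{\it Cutting off.} Put $b_{ij}=w_{ij}^{1/2}\beta_{ij}$. Then
$|b_{ij}|\le Ct_+^{-i/2}$. In these coordinates the equation
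$\beta T=\beta$ becomes $Mb=b$, where $M$ is a band matrix that commutes
with translations in $j$. The entry of $M$ in row $(i,j)$ and column
$(i+k,j')$ is
$$
\mu(k)t_+^{k/2}\delta_{jj'}+O(q^i).
$$
Choose a smooth compactly supported function $\chi\colon\7R\to[0,1]$ equal
to $1$ near $0$. For $u=(i,j)$ put $\chi_u=\chi(i/R)$ if $|j|\le N$, and
$\chi_u=0$ otherwise. For $\psi_u=\chi_u\beta_u$ the right hand side of
(\ref{eenergy}) equals
$$
2\Re\sum_{u,u'}M_{uu'}(\chi_u-\chi_{u'})\chi_ub_{u'}\bar b_u.
$$

For fixed $N$, the contribution of the differences
$\chi(i/R)-\chi(i'/R)$ tends to zero as $R\to\infty$. If $t_+>1$, this
follows from the decay of $b$. If $t_+=1$, then $\mu$ is centered, and for
each $j$ the sequence $b_{ij}$ converges as $i\to\infty$, by Lemma
\ref{rec}. Replacing $b_{ij}$ by its limit and dropping the terms
$O(q^i)$ changes the contribution by $o(1)$. What remains tends to zero,
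because $\sum_k\mu(k)(\chi(i/R)-\chi((i+k)/R))=O(R^{-2})$ and only $O(R)$
values of $i$ occur.

The other contribution comes from pairs that cross the boundary of the
strip $|j|\le N$. For those pairs $M_{uu'}=O(q^i)$. Put
$$
d_j=\sum_r\sum_iw_{ij}|(\beta L_r-c_r\beta)_{ij}|^2.
$$
Letting $R\to\infty$ and using Fatou's lemma, we obtain
\begin{equation}\label{ecacc}
\sum_{|j|\le N-l}d_j\le C\sum_{||j|-N|\le l}\ \sum_iq^i|b_{ij}|^2.
\end{equation}

The right hand side is bounded in $N$, so $d_j\to0$ as $|j|\to\infty$. Any
pointwise limit of the translates $(b_{i,j+m})_{i,j}$ with $|m|\to\infty$
therefore corresponds to a functional $\psi$ with $\psi L_r=c_r\psi$ for
all $r$, and so it is zero. Thus $b_{ij}\to0$ as $|j|\to\infty$, for each
$i$. The right hand side of (\ref{ecacc}) then tends to zero as
$N\to\infty$. Hence all $d_j$ vanish, and $\beta=0$.
\ep

\subsection{Identification of the Boundary}

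\bpp{Theorem \ref{main}}
Comparing (\ref{eops}) with (\ref{epi}), we see that for any $f\in\A_+$
and any polynomial $p$,
$$
\|L_rj_n(p)-j_{n+k_r}(\pi(f_r)p)\|\to0.
$$
In particular $\pi$ is bounded on $\K$. By (\ref{eK}),
\begin{equation}\label{elim}
\langle K(f)j_n(p),j_n(p')\rangle\to\langle K_\infty(f)p,p'\rangle_\K.
\end{equation}

Let $\ell_i(p)$ be the coefficient of $z^i$ in $p$. By Lemma \ref{riesz},
$\ell_i$ extends to a bounded functional on $\K$. The maps $j_n$ induce an
isometry $j$ from $\K$ into the ultraproduct
${\cal H}\subset\bar\PP^\infty$ of the spaces $V_n$.

Let $\xi=(\xi_n)_n\in{\cal H}$. By Theorem \ref{green} the polynomials
$j_n^{-1}(\xi_n)$ are bounded in $\K$. If $p$ is their weak limit along
the ultrafilter, then $\Pi_i(\xi-j(p))=0$ for every $i$. Combining this
with Proposition \ref{orth}, we get the orthogonal decomposition
\begin{equation}\label{edec}
{\cal H}=j(\K)\oplus({\cal H}\cap\E).
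\end{equation}
The operators attached to $f$ act on $\E$ as $c_r\sa^{k_r}$, and
$\sum_r|c_r|^2=\varepsilon(f)$. By (\ref{eK}), (\ref{elim}) and
Proposition \ref{orth}, the operator induced by $K(f)$ on ${\cal H}$ is
therefore
\begin{equation}\label{esum}
K_\infty(f)\oplus\varepsilon(f)1.
\end{equation}

\smallskip

(i) Let $p_m$ be polynomials tending weakly to zero in $\K$. If $n_m$
grows fast enough, then $\zeta=(j_{n_m}(p_m))_m$ lies in $\E$, and the
limit of $\langle(K_\infty(f)-\varepsilon(f))p_m,p_m\rangle_\K$ along the
ultrafilter equals $\sum_r\|L_r\zeta\|^2-\varepsilon(f)\|\zeta\|^2=0$. The
ultrafilter is arbitrary, so $K_\infty(f)-\varepsilon(f)1$ is compact.

The norm of an element of $M(\hat A)/\hat A$ is the supremum of its norms
on ${\cal H}$ over all free ultrafilters. The second summand in
(\ref{esum}) is the image of the first in the Calkin algebra. Hence
$K(f)\mapsto K_\infty(f)$ extends to an isometric $*$-homomorphism
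$A_\phi\to B_0(\K)+\7C1$. Its surjectivity will follow from (ii). Undoing
the tilt turns $\varepsilon(f)$ into $t_-^H(f)$.

\smallskip

(ii) Let ${\cal L}$ be the closure of $K_\infty(\A)$. Let $E_{ik}$ be the
rank one operator with
$\langle E_{ik}p,p'\rangle_\K=\ell_i(p)\overline{\ell_k(p')}$. We first show
that $E_{00}\in{\cal L}$.

Put $Qz^i=q^iz^i$. The argument of Lemma \ref{riesz} applies to $Q^2$, and
gives $\|Q^m-\ell_0(\cdot)1\|=O(q^{m/2})$. The operator
$\pi(\omega_{x,x})$ is multiplication by $z$, which is power bounded, and
$\pi(\omega_{x,y})=-t_+^{1/2}Q$. Reordering words in these two operators,
we get
$$
\langle K_\infty(\omega_x^m)p,p\rangle_\K
=\sum_{k=0}^m\frac{(q^2;q^2)_m}{(q^2;q^2)_k(q^2;q^2)_{m-k}}\,
t_+^k\,\|z^{m-k}Q^kp\|_\K^2.
$$
The fractions and the norms $\|z^i\|_\K$ are bounded above and away from
zero. So $K_\infty(\omega_x^m)=Z_mE_{00}+O(\sum_{k\le m}t_+^kq^{k/2})$,
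where $Z_m\asymp\sum_{k\le m}t_+^k$. Since $t_+\ge1$, the error is
$o(Z_m)$, and $E_{00}\in{\cal L}$.

Next, we have
$$
K_\infty(f\omega_{v,v'})
=\sum_{u\in\{x,y\}}\pi(\omega_{v',u})^*K_\infty(f)\pi(\omega_{v,u}),
$$
so the operation on the right preserves ${\cal L}$. For $(v,v')=(y,x)$ it
sends $E_{ik}$ to a non-zero multiple of $E_{i+1,k}$ plus a multiple of
$E_{i,k-1}$, where $E_{i,-1}=0$. The space ${\cal L}$ is self-adjoint. By
induction on $i+k$ it therefore contains every $E_{ik}$.

If all the $\ell_i$ vanish at $p\in\K$, then $j(p)\in\E$, and $p=0$ by
(\ref{edec}). So the $E_{ik}$ span a dense subspace of $B_0(\K)$. As
$K_\infty(1)=1$, this proves (ii).

\smallskip

(iii) Apply the Gram--Schmidt process to $j_n(1),j_n(z),\dots,j_n(z^n)$ in
$V_n$, and to $1,z,z^2,\dots$ in $\K$. The $i$th vectors of the resulting
bases of the spaces $V_n$ represent the image under $j$ of the $i$th basis
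vector of $\K$. By (\ref{esum}), the matrix of $K(f)$ on $V_n$ differs by
$o(1)$ in norm from the upper left corner of size $n+1$ of the matrix of
$K_\infty(f)$.

In these orthonormal bases, $\tilde A_\phi$ thus consists of all sequences
of matrices that are asymptotic to the corners of an operator in
$B_0(l^2(\7Z_+))+\7C1$. This description does not involve $\phi$.
\ep

For a $q$-tracial state we have $t_-=\tau=q^2$ and $t_+=1$, and the
monomials are orthogonal in $\K$. Then $K_\infty(\omega_y)$ acts on $z^i$
by $q^{2i+2}+q^{-2}(1-q^{2i})$. This is the value at $q^{2i}$ of the
polynomial $p_1$ in \cite[Proposition 4.9]{NT}.

\bigskip

\section{The Local Limit Theorem}\label{s5}

We prove Theorem \ref{llt}. After tilting and dividing by $\varrho$, we may
assume that $\phi$ is a state and $\mu$ is centered.

For $u\in\7T$ let $\pi_u$ be the $*$-representation of $\A$ on $l^2(\7Z_+)$
given by
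$$
\pi_u(\alpha)\delta_i=(1-q^{2i})^{1/2}\delta_{i-1},\qquad
\pi_u(\gamma)\delta_i=uq^i\delta_i.
$$
Put $D\delta_i=q^{i/2}\delta_i$. The Haar state is \cite{Wo}
\begin{equation}\label{ehaar}
\varphi(f)=(1-q^2)\int_{\7T}\Tr(D^4\pi_u(f))\,du.
\end{equation}
Let $T_0$ be the Toeplitz operator with symbol $\hat\mu$. Then
$\pi_u(\phi)-T_0$ is a band matrix with entries $O(q^i)$. So
$\pi_u(\phi)=T_0+DB_uD$, where $B_u$ is bounded and depends continuously on
$u$. For $|\lambda|<1$ put $X(\lambda)=D(1-\lambda T_0)^{-1}D$. The resolvent
identity gives
\begin{equation}\label{eres}
D(1-\lambda\pi_u(\phi))^{-1}D=(1-\lambda X(\lambda)B_u)^{-1}X(\lambda).
\end{equation}

\subsection{The Toeplitz Resolvent}

We use the Wiener--Hopf factorization
$1-\lambda\hat\mu(z)=p_-(1/z)p_+(z)$. Here $p_\pm$ are polynomials that have
no zeros in the closed unit disc when $|\lambda|<1$. If $a_m^\pm$ are the
Taylor coefficients of $1/p_\pm$, then
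\begin{equation}\label{eWH}
((1-\lambda T_0)^{-1})_{ik}=\sum_{m=0}^{\min(i,k)}a^+_{i-m}a^-_{k-m}.
\end{equation}
By aperiodicity, $1-\lambda T_0$ remains invertible for $|\lambda|=1$,
$\lambda\ne1$.

At $\lambda=1$ the symbol has a double zero at $z=1$ and no other zero on the
unit circle. For nearby $\lambda$ this double zero splits into two zeros that
are analytic in $\sqrt{1-\lambda}$, one for each factor. Thus $p_\pm$ can be
chosen analytic in $\sqrt{1-\lambda}$ near $\lambda=1$, with no zeros in
$|z|\le q^{1/4}$. By (\ref{eWH}), $X$ is an analytic function of
$\sqrt{1-\lambda}$ with values in the compact operators:
$$
X(\lambda)=X_0+X_1\sqrt{1-\lambda}+\cdots.
$$
At $\lambda=1$ the sequences $a^\pm_m$ are bounded, so the entries
(\ref{eWH}) are $O(1+\min(i,k))$.

The entry of $X(\lambda)$ at $(0,0)$ is
$\exp\sum_{n\ge1}\lambda^n\mu^{*n}(0)/n$. Its derivative is unbounded as
$\lambda\to1$, because $\mu$ is recurrent. Hence $X_1\ne0$.

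\subsection{Absence of Poles}

\begin{lem}
The operator $1-\lambda X(\lambda)B_u$ is invertible for $|\lambda|=|u|=1$.
\end{lem}

\bp
Since $X(\lambda)$ is compact, it suffices to prove injectivity. Let $v$ be in
the kernel, and put $b=\lambda(1-\lambda T_0)^{-1}DB_uv$, using the matrix
(\ref{eWH}) if $\lambda=1$. Then $Db=v$ and $\lambda\pi_u(\phi)b=b$. The
sequence $b$ is square summable if $\lambda\ne1$, and bounded if $\lambda=1$.

Unitarity of corepresentations gives $\sum_rf_r^*f_r=1$. Hence for
$\psi\in l^2(\7Z_+)$ we have, in the $l^2$ norm,
$$
\sum_r\|\lambda\pi_u(f_r)\psi-c_r\psi\|^2
=2\Re(\psi-\lambda\pi_u(\phi)\psi,\psi).
$$
If $\lambda\ne1$, take $\psi=b$. If $\lambda=1$, then $b_i$ converges, by
Lemma \ref{rec} for the reflected measure. In this case take
$\psi_i=\chi(i/R)b_i$. The right hand side tends to zero as $R\to\infty$, just
as in the proof of Proposition \ref{orth}.

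In both cases $\lambda\pi_u(f_r)b=c_rb$ for all $r$. By Lemma \ref{gen}, if
$b\ne0$, then $\A$ acts on $b$ through a character. The relations of $\A$ show
that every character vanishes on $\gamma$. But $\pi_u(\gamma)$ is injective on
sequences. So $b=0$ and $v=0$.
\ep

\bpp{Theorem \ref{llt}}
The operators $D^{-1}\pi_u(f)D^3$ are of trace class. By (\ref{ehaar}),
(\ref{eres}) and the lemma, the series $\sum_n\varphi(\phi^nf)\lambda^n$
continues analytically across the unit circle except at $\lambda=1$. Near that
point it is analytic in $\sqrt{1-\lambda}$. The coefficient of
$\sqrt{1-\lambda}$ is
$$
\ell(f)=(1-q^2)\int_{\7T}\Tr(Y_uD^{-1}\pi_u(f)D^3)\,du,\qquad
Y_u=(1-X_0B_u)^{-1}X_1(1-B_uX_0)^{-1}.
$$
Singularity analysis \cite{FO} gives
$\varphi(\phi^nf)=h(f)n^{-3/2}+O(n^{-5/2})$, where $h=-\ell/(2\sqrt\pi)$. This
formula shows that $h$ is positive and harmonic.

It remains to prove that $h\ne0$, since then $h(1)>0$ by (\ref{eHar}). We have
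$$
\ell(\gamma f)=(1-q^2)\int_{\7T}u\,\Tr(D^3Y_uD\pi_u(f))\,du.
$$
The uniform closure of the functions $u\mapsto\pi_u(f)$ contains
$C(\7T,B_0(l^2(\7Z_+)))$. The trace class operators $D^3Y_uD$ are non-zero and
depend continuously on $u$. Hence $\ell\ne0$.
\ep

\bigskip

\section{Higher Rank}\label{s6}

Now let $(A,\D)$ be the $q$-deformation of a simply connected compact
semisimple Lie group of rank $d$. We use the comultiplication
$\hat\D(e_i)=e_i\otimes k_i^{-1}+k_i\otimes e_i$, where $k_i$ acts in weight
$\lambda$ by $q^{(\lambda,\alpha_i)/2}$. Let $v_\lambda$ be a unit highest
weight vector of the irreducible module $V_\lambda$. For $SU_q(2)$ these are
the vectors $y^n$.

Let $\phi=\omega_\xi$ be generating. Put $\phi'=\omega_{\rho\xi}$, and let
$\mu'(\nu)$ be the mass that $\phi'$ gives to the weight $\nu$. Assume that
$\sum_\nu\mu'(\nu)e^{-(z,\nu)}<1$ for some $z$. For $SU_q(2)$ this is the
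condition $\varrho<1$. Define
$$
\Gamma(\lambda)=\sum_{n\ge0}(\mu')^{*n}(-\lambda),\qquad
\Sigma=\Bigl\{z\Bigm|\sum_\nu\mu'(\nu)e^{-(z,\nu)}=1\Bigr\}.
$$
The set $\Sigma$ bounds a smooth strictly convex body. For $\lambda\ne0$ let
$z(\lambda)\in\Sigma$ maximize $(z,\lambda)$. The theorem of Ney and Spitzer
(\cite{NS}, \cite[Theorem 25.15]{W}), applied to a tilt of $\mu'$, states that
\begin{equation}\label{eNS}
\Gamma(\lambda)\sim c(\lambda/|\lambda|)\,|\lambda|^{-(d-1)/2}
e^{-(z(\lambda),\lambda)}\qquad(\lambda\to\infty),
\end{equation}
uniformly in the direction, where $c$ is positive and continuous.

\begin{thm}
Under these assumptions $\phi$ is transient. For every unit vector $u$ in the
open dominant chamber there is a non-zero positive harmonic element $h_u$ such
that
$$
g(f\omega_{v_\lambda})/\Gamma(\lambda)\to h_u(f)\qquad(f\in\A)
$$
as $\lambda\to\infty$ with $\lambda/|\lambda|\to u$. Different directions give
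non-proportional elements.
\end{thm}

\bp
Put $m(\lambda)=|\min_i(\lambda,\alpha_i)|$. Let $\eta$ be a fixed vector of
weight $\nu$ in a finite dimensional module. We claim that
$v_\lambda\otimes\eta$ lies within $O(q^{m(\lambda)})$ of the space of highest
weight vectors.

We use the standard properties of the $R$-matrix \cite[Section 2.6]{NT2}. In
our convention it can be taken to be $q^{-(\cdot,\cdot)}$ times a series with
constant term $1$ whose other terms raise the weight in the first leg. So
${\cal R}$ multiplies $v_\lambda\otimes\eta$ by $q^{-(\lambda,\nu)}$. The
operator ${\cal R}^*{\cal R}={\cal R}_{21}{\cal R}$ is an intertwiner, and on
the isotypic component of type $\lambda+\nu'$ it is comparable to
$q^{-2(\lambda,\nu')}$. The part of $v_\lambda\otimes\eta$ in that component is
therefore $O(q^{(\lambda,\nu'-\nu)})$. It vanishes unless $\nu'-\nu$ is a sum
of simple roots, and for $\nu'=\nu$ it is annihilated by all the $e_i$. This
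proves the claim.

Let $f\in\A_+$ and $y=\varphi(f\,\cdot)\in\hat\A_+$. Choose a finitely
supported function $y_0$ of the weight with $y\le y_0$. By (\ref{eKMS}),
$$
P_f(g)=\sum_n(\iota\otimes(\phi')^n)\hat\D(y)\le\Gamma*y_0,
$$
where the right hand side is again regarded as a function of the weight. In
particular $\phi$ is transient.

For dominant $\lambda$ put $F(\lambda)=g(f\omega_{v_\lambda})$ and
$y_1(\lambda)=y(\omega_{v_\lambda})$, and extend both functions by zero. Let
$E(\lambda)=F(\lambda)-\sum_\nu\mu'(\nu)F(\lambda+\nu)$. We have
$g(k)=\varphi(k)+g(k\phi')$ for $k\in\A$. Combine this with the claim, the
bound on $P_f(g)$, and the fact that $\Gamma$ changes by a bounded factor
under a bounded shift. We obtain
\begin{equation}\label{eE}
|E(\lambda)-y_1(\lambda)|\le Cq^{m(\lambda)}(\Gamma*y_0)(\lambda)
\end{equation}
for all weights $\lambda$, with $C$ independent of $f$. For non-dominant
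$\lambda$ this uses that $E(\lambda)=0$ unless $m(\lambda)$ is bounded. Since
$0\le F\le\Gamma*y_0$ and $\Gamma*\Gamma$ is finite, we have $F=\Gamma*E$.

Put $z=z(u)$. By (\ref{eNS}), the ratio $\Gamma(\lambda-\nu)/\Gamma(\lambda)$
tends to $e^{(z,\nu)}$ and is at most $C(1+|\nu|)^de^{(z(\lambda),\nu)}$. The
homogeneous function
$$
\nu\mapsto(z(\nu)-z,\nu)+m(\nu)\log q^{-1}
$$
is strictly positive for $\nu\ne0$. Indeed, its first term is non-negative and
vanishes only on the ray through $u$, where the second term is positive. Hence
$q^{m(\nu)}\Gamma(\nu)e^{(z',\nu)}$ decays exponentially in $\nu$, uniformly
for $z'$ near $z$. By (\ref{eE}) and dominated convergence,
$$
F(\lambda)/\Gamma(\lambda)\to h_u(f):=\sum_\nu e^{(z,\nu)}E(\nu).
$$
The limit is positive. It is harmonic because
$\varphi(f\omega_{v_\lambda})=0$ for large $\lambda$.

To see that $h_u\ne0$, choose $f$ so that $y$ is the projection onto
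$\7Cv_{\lambda_0}$, and take $y_0=\delta_{\lambda_0}$. Then (\ref{eE}) gives
$$
|e^{-(z,\lambda_0)}h_u(f)-1|
\le C\sum_\nu q^{m(\lambda_0+\nu)}\Gamma(\nu)e^{(z,\nu)}.
$$
Let $\lambda_0\to\infty$ in the direction $u$. Each term tends to zero. For
dominant $\nu$ we have $m(\lambda_0+\nu)\ge m(\nu)$, and over the remaining
$\nu$ the function $\Gamma(\nu)e^{(z,\nu)}$ is summable. So the sum tends to
zero, and $h_u\ne0$. By (\ref{eHar}), $h_u(1)>0$.

Finally, $\omega_{v_\nu}\omega_{v_\lambda}=\omega_{v_{\nu+\lambda}}$ gives
$h_u(\omega_{v_\nu})=e^{-(z(u),\nu)}h_u(1)$ for dominant $\nu$. So the ray of
$h_u$ determines $z(u)$, and hence $u$.
\ep

\end{document}
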